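\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Criterion for Equivalence of Many-Gluon Green Functions in Statistical
Quantum Field Theories and Uniqueness of the Duffin-Kemmer-Petiau Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for two theories of massive matter,
of any spin and with minimal or nonminimal coupling, to have the same many-gluon
Green functions in perturbation theory: their first-order wave operators must
have the same propagating irreducible blocks. Coincidence for all $SU(N)$ at one
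temperature, which may be zero, implies coincidence for all gauge groups at all
temperatures. In particular, the Duffin-Kemmer-Petiau (DKP) theory is the only
irreducible first-order theory equivalent to the Klein-Gordon-Fock (KGF) theory.
To illustrate the criterion, we find the complete contact term between the DKP
and KGF loops and show that a Pauli coupling destroys the equivalence.
\end{abstract}

\section{Introduction}

The present paper extends the results of \cite{FP1}--\cite{PF}, where the
many-photon and many-gluon Green functions of the minimally coupled DKP and KGF
theories were shown to coincide, first in vacuum and then at finite temperature.
Those proofs treat one pair of theories, by integrating out four components of
the DKP field. Which interactions admit such an equivalence was asked in
\cite{FP2}. We determine {\it all\/} equivalent pairs of massive theories whose
actions are bilinear in the matter field and polynomial in the covariant
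derivatives. The result of \cite{PF} is one case of the sufficiency of our
condition. The main new result is its necessity.

Related questions have been studied for classical wave equations. Some
additional components (``barnacles'') are known to have no effect in external
fields \cite{HSK}, and particular spin-0 equations have been reduced in this way
to the DKP one \cite{Loide}; for a recent on-shell comparison of DKP couplings
see \cite{Castro}. The closest mathematical result is due to Klep and
Vol\v ci\v c \cite{KV} (see also \cite{HKV}): two pencils $1-\Gamma_\mu X_\mu$
are singular on the same matrices $X_\mu$ exactly when their coefficients
generate the same algebra modulo the radical. Green functions contain less
information, because the loop momentum is integrated out and counterterms are
arbitrary, and the criterion turns out to be different.

The criterion is formulated and proved in Section~2. There we also reduce it to
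a finite test: to compare an $r$-component first-order theory with the KGF one,
the group $SU(r+5)$ and at most $(r+4)^2+1$ gluons are enough. The physical
reason for the result is as follows. A thermal loop measures the forward
scattering of real particles \cite{FS}, so a block without a mass shell is
invisible. Every other block can be reconstructed, since colour records the
order in which the gluons are absorbed. Explicit one-loop calculations are given
in Section~3, and the scope of the results is discussed in Section~4.

\section{Criterion for Coincidence of Many-Gluon Green Functions at Zero and
Finite Temperatures}

We work in Euclidean space, with fields periodic under the shift by $b=\beta u$,
where $\beta=1/T$ and $u$ is a unit vector. The gauge group is compact and the
matter is in any finite-dimensional representation. Put
\[
X_\mu=-iD_\mu=\hat p_\mu+A_\mu,\qquad \hat p_\mu=-i\partial_\mu,\qquad
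A_\mu=-gA_\mu^at^a .
\]
The matter action is $\int_\beta d^4x\,\bar\psi L(X)\psi$. The {\it wave
operator\/} $L$ is any square matrix whose entries are polynomials, with complex
coefficients, in the noncommuting symbols $X_1,\dots,X_4$. This allows higher
derivatives and nonminimal couplings to the field strength and its derivatives.
Our only assumption is that the free determinant $f(p)=\det L(p)$ is a
polynomial in $p^2$ which does not vanish for real $p$. Its irreducible factors
then have the form $p^2+m_i^2$. We call $L$ {\it auxiliary\/} if $f$ is
constant, and {\it propagating\/} otherwise. The basic examples are
\begin{equation}\label{ex}
L_{\rm KGF}=X_\mu X_\mu+m^2,\qquad L_{\rm DKP}=m+i\beta_\mu X_\mu,\qquad
\beta_\mu=e_{0\mu}+e_{\mu0},
\end{equation}
where $e_{ij}$ are matrix units.

Integration over the matter field gives the generating functional
\begin{equation}\label{Z}
\begin{gathered}
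Z_L(J)=Z_0\int_\beta DA\,Dc\,D\bar c\,
\exp\Bigl\{-S_{\rm YM}-W_L[A]+\int_\beta d^4x\,J^a_\mu A^a_\mu\Bigr\},\\
W_L[A]=\Tr\ln L(\hat p+A)-\Tr\ln L(\hat p),
\end{gathered}
\end{equation}
where $S_{\rm YM}$ includes the gauge-fixing and ghost terms. We understand
$W_L$ as a power series in $A$. Its coefficients, the $n$-gluon matter loops
$V_n$, are in general divergent, so we begin by defining them.

\paragraph{Matter loops.}
Let $A_\mu=\sum_{j=1}^n\varepsilon_ja_{j\mu}e^{ik_jx}$, where the
$\varepsilon_j$ commute, $\varepsilon_j^2=0$, $\sum k_j=0$ and $k_jb\in2\pi\Z$.
By linearity the colour matrices $a_{j\mu}$ may lie in the complexified Lie
algebra. Let $Q(p)$ be the product of the free determinants under
consideration. Denote by $\cR$ the class of polynomials in $(p,k)$ divided by
products of factors $Q(p+h)$, where the $h$ are integer combinations of the
$k_j$. The operators $L$, $L^{-1}$ and their products have the form
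$O=\sum_K\varepsilon_Ke^{ik_Kx}O_K(\hat p)$. Here $K\subset\{1,\dots,n\}$,
$\varepsilon_K=\prod_{j\in K}\varepsilon_j$, $k_K=\sum_{j\in K}k_j$, and the
entries of $O_K$ belong to $\cR$. Write $O_{\rm top}$ for the coefficient with
$K=\{1,\dots,n\}$. Then
\begin{equation}\label{V}
V_n=\frac1{2n}\bigl\langle\tr(L^{-1}\delta L+\delta L\,L^{-1})_{\rm top}
\bigr\rangle ,
\end{equation}
where the derivation $\delta$ multiplies a term of order $j$ in $A$ by $j$, and
$\langle\cdot\rangle$ is the renormalized sum-integral defined as follows.

Let $\chi_\Lambda(p)=\chi(p^2/\Lambda^2)$, where $\chi$ is smooth, has compact
support and equals 1 near zero. For $I\in\cR$ the Poisson formula gives
\begin{equation}\label{poisson}
\int_\beta\chi_\Lambda I\equiv
\frac1\beta\sum_{pb\in2\pi\Z}\int\frac{d{\bf p}}{(2\pi)^3}\chi_\Lambda I
=\sum_{l\in\Z}\tilde I_\Lambda(lb),\qquad
\tilde I_\Lambda(x)=\int\frac{d^4p}{(2\pi)^4}e^{ipx}\chi_\Lambda I .
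\end{equation}
At $T=0$ only the term $l=0$ is present. Since
$|Q(p)|\ge{\rm const}\,(1+|p|)^{\deg Q}$, there is an $\omega$ such that
\begin{equation}\label{est}
|\partial_p^\alpha\partial_k^\gamma(\chi_\Lambda I)|\le
C(1+|k|)^{C}(1+|p|)^{\omega-|\alpha|-|\gamma|},
\end{equation}
with $C=C(\alpha,\gamma)$ independent of $\Lambda\ge1$. Integration by parts
shows that for $x\ne0$ the function $\tilde I_\Lambda(x)$ converges, with all
derivatives, to the Fourier transform $\tilde I(x)$ of $I$. It also shows that
the decrease in $|x|$ is faster than any power, uniformly in $\Lambda$. In the
term $l=0$ the $k$-derivatives of order above $\omega+4$ converge absolutely, so
this term has a limit after subtraction of a Taylor polynomial at $k=0$. Thus
\begin{equation}\label{split}
\langle I\rangle=\langle I\rangle^R+\langle I\rangle^\beta,\qquad
\langle I\rangle^\beta=\sum_{l\ne0}\tilde I(lb).
\end{equation}
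The vacuum part $\langle I\rangle^R$ is independent of $T$ and is defined up to
a polynomial in $k$, that is, up to a local counterterm. The thermal part
$\langle I\rangle^\beta$ is unambiguous. By (\ref{est}), the limit holds both
pointwise and in the sense of tempered distributions in $k$.

Matter enters the gluon Green functions only through the vertices $V_n$. If the
vertices of two theories differ by polynomials, a choice of counterterms makes
them equal. All many-gluon Green functions then coincide in every order in $g$,
for any common regularization of the gluon and ghost loops. Conversely, $V_n$ is
the only matter contribution to the one-loop one-particle irreducible $n$-gluon
function. Hence coincidence of the Green functions is the same as coincidence of
the $V_n$ up to polynomials.

\paragraph{The criterion.}
Every wave operator can be brought to first order by Higman's identity
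\cite{Higman}
\begin{equation}\label{higman}
\begin{pmatrix}L_0+L_1L_2&0\\0&1\end{pmatrix}=
\begin{pmatrix}1&L_1\\0&1\end{pmatrix}
\begin{pmatrix}L_0&-L_1\\L_2&1\end{pmatrix}
\begin{pmatrix}1&0\\-L_2&1\end{pmatrix}.
\end{equation}
Indeed, let $L_0$ be the part of $L$ of degree at most one, and let $L_1$ be the
block row $(X_1,\dots,X_4)$. If $\deg L\ge2$, the middle factor has a lower
degree than $L$ and the same free determinant. Repeating this step and dividing
by the constant term, we get
\begin{equation}\label{lin}
L\oplus1=U\,(1-\Gamma_\mu X_\mu)\,U',
\end{equation}
where $U,U'$ are auxiliary and $\Gamma_\mu$ are constant $r\times r$ matrices.
We may take $r\ge2$. Choose a basis in which the $\Gamma_\mu$ are block
triangular with irreducible diagonal blocks. The free determinant of each block
divides $f$, so each block satisfies our assumption. We call the list of
{\it propagating\/} blocks, with multiplicities and up to similarity, the
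{\it core\/} of $L$.

For example, put $L_0=m$, $L_1=-i(X_1,\dots,X_4)$ and $L_2=-L_1^{\sf T}/m$ in
(\ref{higman}). Up to constant factors, the left-hand side is
$L_{\rm KGF}\oplus1$ and the middle factor is $L_{\rm DKP}$. The $\beta_\mu$
generate all $5\times5$ matrices, because
$\beta_\mu\beta_\nu=\delta_{\mu\nu}e_{00}+e_{\mu\nu}$. So the core of both
operators (\ref{ex}) is the single block $-i\beta_\mu/m$.

Let $L,L'$ be two wave operators with first-order forms of sizes $r,r'$. Put
$s=r^2+r'^2-1$; if $L'=L_{\rm KGF}$, put instead $r'=5$ and $s=r+4$.
{\it We shall prove that the following statements are equivalent.}
\begin{itemize}\itshape
\item[\rm(A)] The cores of $L$ and $L'$ are the same.
\item[\rm(B)] For every gauge group, representation and $n$, the thermal parts
of $V_n$ and $V'_n$ are equal for all $b$, and their vacuum parts differ by a
polynomial.
\item[\rm(C)] There is one temperature $T\ge0$ (and one $u$) such that, for each
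$n\ge2$, $V_n-V_n'$ is a polynomial in the momenta for the fundamental
representation of some $SU(N)$ with $N\ge n$.
\item[\rm(D)] For the fundamental representation of one $SU(N)$ with $N\ge s+1$,
the thermal parts of $V_n$ and $V'_n$ at zero momenta are equal for all $b$ and
all $n\le(s-1)(r+r')+2$.
\end{itemize}
{\it If $L'=L_{\rm KGF}$, they are also equivalent to the following one.}
\begin{itemize}\itshape
\item[\rm(E)] $L\oplus1=U(L_{\rm KGF}\oplus1)U'$, with auxiliary wave operators
$U,U'$ and unit matrices of suitable sizes.
\end{itemize}
The case $L'=L$ shows that the core does not depend on the choices made above.
For rotationally covariant theories one direction of $b$ is enough in (D). It is
clear that (B) implies (C) and (D). We first derive (B) from (A), and then (A)
from each of (C) and (D).

\paragraph{Sufficiency.}
Call $I\in\cR$ {\it negligible\/} if $\langle I\rangle^\beta=0$ and
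$\langle I\rangle^R$ is a polynomial. A polynomial $I$ is negligible, since
$\tilde I$ is supported at the origin. So is a difference $I=H(p+h)-H(p)$, with
$H\in\cR$ and $h$ an integer combination of the $k_j$. Indeed,
$\tilde I(x)=(e^{-ihx}-1)\tilde H(x)$ vanishes at $x=lb$, $l\ne0$, and the term
$l=0$ equals
\[
\int\frac{d^4p}{(2\pi)^4}\,[\chi_\Lambda(p-h)-\chi_\Lambda(p)]\,H(p).
\]
For bounded $k$ the integrand is supported at $|p|\sim\Lambda$, and the
$k$-derivatives of order $j$ of the integral are $O(\Lambda^{4+\omega-j})$, with
$\omega$ the exponent for $H$. Hence all high derivatives of
$\langle I\rangle^R$ vanish.

The product of two operators satisfies
\[
(OO')_{\rm top}(p)=\sum_KO_K(p-k_K)\,O'_{\bar K}(p),
\]
where $\bar K$ is the complement of $K$. Therefore $\tr[O,O']_{\rm top}$ is a
sum of such differences and is negligible. Since
\[
(LL')^{-1}\delta(LL')=L'^{-1}(L^{-1}\delta L)L'+L'^{-1}\delta L',
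\]
the integrand in (\ref{V}) is additive under multiplication of wave operators,
up to negligible terms. For an auxiliary operator $L(p)^{-1}$ is a polynomial,
so its integrand is negligible. For a block triangular operator the integrand is
the sum of those of the diagonal blocks. By (\ref{lin}), only the core
contributes. This proves that (A) implies (B), and also that (E) implies (B).

\paragraph{Necessity: one temperature.}
By what has just been shown, we may replace $L,L'$ by $1-\Gamma X$ and
$1-\Gamma'X$. Now $Q=ff'$ and $Q(0)=1$. Put $\hat\Gamma=\Gamma\oplus\Gamma'$ and
$S(p)=(1-\hat\Gamma p)^{-1}$, and let $\str$ be the trace over the first summand
minus the trace over the second. For a word $w=\mu_1\dots\mu_n$ of length
$|w|=n$ put
\[
\hat\Gamma_w=\hat\Gamma_{\mu_1}\cdots\hat\Gamma_{\mu_n},\qquad
M_w(p)=S(p)\hat\Gamma_{\mu_1}\cdots S(p)\hat\Gamma_{\mu_n}.
\]
We assume (C) and show that
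\begin{equation}\label{goal}
\str M_w(p)\ \mbox{is a polynomial for every nonempty word }w .
\end{equation}

Take $a_{j\mu}=\delta_{\mu\mu_j}e_{j,j+1}$, with colour indices modulo $n$. The
colour trace retains only the $n$ cyclic rotations of one ordering of the
gluons, and these differ by shifts of $p$. Up to a polynomial,
\[
V_n-V_n'=-\bigl\langle\str S(p)\hat\Gamma_{\mu_1}S(p+d_2)\hat\Gamma_{\mu_2}
\cdots S(p+d_n)\hat\Gamma_{\mu_n}\bigr\rangle,\qquad d_j=k_j+\dots+k_n .
\]
Setting some of the $k_j$ to zero and relabelling, we find that for any nonempty
words $w_1,\dots,w_t$, $t\ge2$, the function
\begin{equation}\label{Phi}
\bigl\langle\str M_{w_1}(p)M_{w_2}(p+d_2)\cdots M_{w_t}(p+d_t)\bigr\rangle
\end{equation}
is a polynomial in the independent momenta $d_2,\dots,d_t$.

We pass to coordinate space. On the connected open set
$\Omega=\R^4\setminus\Z b$ define
\[
B_w(y)=\lim_{\Lambda\to\infty}\int_\beta\chi_\Lambda e^{ipy}M_w(p)
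=\sum_l\tilde M_w(y+lb).
\]
At $T=0$ we take $\Omega=\R^4\setminus\{0\}$ and $l=0$. On $\Omega$ this
function solves the elliptic equation $Q(-i\partial)^{|w|}B_w=0$, so it is real
analytic. We shall also use the following fact: for $I(p)\in\cR$,
\begin{equation}\label{zero}
\sum_l\tilde I(y+lb)=0\ \mbox{on }\Omega\quad\Longleftrightarrow\quad
I\ \mbox{is a polynomial}.
\end{equation}
Indeed, a distribution supported at one point of $\R^4/\Z b$ is a finite sum of
derivatives of the delta function. So the rational function $I$ equals a
polynomial on all the hyperplanes $pb\in2\pi\Z$, and hence everywhere. The
converse and the case $T=0$ are immediate.

Take the Fourier transform of (\ref{Phi}) in $d_2,\dots,d_t$ at finite
$\Lambda$. The factor $M_{w_j}(p+d_j)$ becomes $e^{-ipy_j}B_{w_j}(y_j)$, and the
sum-integral over $p$ turns the first factor into the cut-off $B_{w_1}(y_1)$
with $y_1=-y_2-\dots-y_t$. Polynomials in the $d_j$, including the subtractions,
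do not contribute when all $y_j\in\Omega$. Removing the cutoff, we obtain
\begin{equation}\label{closed}
\str B_{w_1}(y_1)\cdots B_{w_t}(y_t)=0\qquad\mbox{if }y_j\in\Omega,\quad
y_1+\dots+y_t=0 .
\end{equation}
This is an identity for closed polygons. The essential step is to extend it to
open ones.

Let $\cF$ be the free algebra without unit generated by the pairs $(w,y)$, with
$w$ nonempty and $y\in\Omega$. For $z\in\R^4$ let $\cF_z$ be the span of the
monomials with $\sum y_j=z$. The matrices $B_w(y)$ define representations of
$\cF$ on $\C^r$ and $\C^{r'}$. Bring each of them to block triangular form, and
let $\pi$ run over the inequivalent nonzero irreducible diagonal blocks. Then
$\str=\sum_\pi\nu_\pi\tr\pi$ on $\cF$, where $\nu_\pi$ is the difference of the
two multiplicities of $\pi$. By (\ref{closed}) this sum vanishes on the
subalgebra $\cF_0$. We show that the $\pi$ remain irreducible and inequivalent
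on $\cF_0$.

By Burnside's theorem, $\pi(\cF)$ is a full matrix algebra. Every full matrix
algebra over $\C$ has a central polynomial \cite{central}, that is, a
multilinear polynomial without constant term whose values are scalar matrices
and are not all zero. By multilinearity it is nonzero on the images of some
monomials. Let all the points $y_i$ occurring in these monomials vary
independently over $\Omega$. The value of the polynomial is a nonzero analytic
function of them, so it is nonzero on an open dense set. This value belongs to
$\pi(\cF_z)$ with $z=\sum y_i$. Hence the set $\Sigma=\{z:1\in\pi(\cF_z)\}$
contains an open dense subset of $\R^4$. It is closed under addition, and
$\Sigma$ meets $z-\Sigma$ for every $z$. Therefore $\Sigma=\R^4$. Choose
$c_z\in\cF_z$ with $\pi(c_z)=1$. Since $\cF_{z'}c_{z-z'}\subset\cF_z$, each
$\pi(\cF_z)$ is the full matrix algebra. In particular, $\pi$ is irreducible on
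$\cF_0$.

Suppose now that $\pi$ and $\pi'$ are equal on $\cF_0$ in suitable bases. Put
$\theta_z=\pi'(c_z)$. Then $\theta_z\theta_{-z}=1$, and for $x\in\cF_z$ the
elements $xc_{-z}$ and $c_{-z}x$ of $\cF_0$ give
\begin{equation}\label{twist}
\pi'(x)=\pi(x)\theta_z=\theta_z\pi(x).
\end{equation}
So $\theta_z$ is a nonzero number, and the choice $x=c_zc_{z'}$ gives
$\theta_{z+z'}=\theta_z\theta_{z'}$. Let $\varphi(y)$ be an entry of some
$\pi(w,y)$ which is not identically zero. By (\ref{twist}), the corresponding
entry of $\pi'(w,y)$ is $\theta_y\varphi(y)$. Both are constant linear
combinations of entries of $B_w(y)$. Hence $\theta_y$ is continuous on an open
set, and being multiplicative it equals $e^{i\xi y}$ with $\xi\in\C^4$. The
equation $Q(-i\partial)^{|w|}(\theta\varphi)=0$ becomes
\[
Q(-i\partial+\xi)^{|w|}\varphi=0\quad\mbox{on }\Omega .
\]
Here $\varphi(y)=\sum_l\tilde I(y+lb)$, where $Q(p)^{|w|}I(p)$ is a polynomial.
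By (\ref{zero}), $Q(p+\xi)^{|w|}I(p)$ is a polynomial too. If $\xi\ne0$, the
irreducible factors $(p+\xi)^2+m_i^2$ of $Q(p+\xi)$ differ from those of $Q(p)$.
Then $I$ is a polynomial and $\varphi=0$, contrary to its choice. So $\xi=0$ and
$\pi'=\pi$.

Traces of inequivalent nonzero irreducible representations are linearly
independent. Therefore all $\nu_\pi$ vanish, and $\str B_w(y)=0$ on $\Omega$.
Together with (\ref{zero}) this proves (\ref{goal}).

We need only one consequence of (\ref{goal}). For words of length $s$ put
\[
\Psi_w(p,q)=\str S(p)\hat\Gamma_{\mu_1}S(p-q)\hat\Gamma_{\mu_2}\cdots
S(p-q)\hat\Gamma_{\mu_s},\qquad j_0=(s-1)(r+r'-1).
\]
The expansion $S(p-q)=\sum_j(-S(p)\hat\Gamma q)^jS(p)$ and (\ref{goal}) show
that
\begin{equation}\label{star}
\mbox{the Taylor coefficients of $\Psi_w$ at $q=0$ of order $\le j_0$ are
polynomials in $p$.}
\end{equation}

\paragraph{Necessity: the finite test.}
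We next derive (\ref{star}) from (D). For a constant field, the integrands in
(\ref{V}) are the Taylor coefficients of $\ln\det L(p+A)$. Take the traceless
field $A=A'\oplus(-\tr A')\oplus0$, with the $s\times s$ block
\[
A'_\mu=a_\mu1-q_\mu(1-e_{11})+\sum_{j=1}^s\tau_j\delta_{\mu\mu_j}e_{j,j+1},
\]
where $a,q,\tau$ are parameters and the indices are modulo $s$. The coefficient
of $\tau_1\cdots\tau_s$ in $\ln\det L(p+A)-\ln\det L'(p+A)$ is $-\Psi_w(p+a,q)$.
Let $I(p)$ be one of the coefficients in (\ref{star}). Then $I$ and
$\partial I/\partial p_\mu$ occur in vertices with at most
$s+j_0+1=(s-1)(r+r')+2$ gluons. By (D) their thermal parts vanish:
\[
\sum_{l\ne0}\tilde I(lb)=0,\qquad \sum_{l\ne0}l\,\tilde I(lb)=0\qquad
\mbox{for all }b\ne0 .
\]
Thus both functions $\rho(x)=\tilde I(x)+\tilde I(-x)$ and
$\rho(x)=|x|(\tilde I(x)-\tilde I(-x))$ satisfy $\sum_{l\ge1}\rho(lb)=0$ for all
$b\ne0$. They decrease rapidly, so M\"obius inversion applies and gives
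$\rho=0$. Hence $\tilde I$ is supported at the origin and $I$ is a polynomial.
This is (\ref{star}).

\paragraph{Reconstruction of the core.}
It remains to derive (A) from (\ref{star}). The entries of $Q(p)S(p)$ are
polynomials of degree at most $r+r'-1$. So $Q(p-q)^{s-1}\Psi_w(p,q)$ is a
polynomial in $q$ of degree at most $j_0$, and by (\ref{star}) its coefficients
are polynomials in $p$. Put $q=p$ and use $S(0)=1$, $Q(0)=1$. We find that
\begin{equation}\label{key}
\str S(p)\hat\Gamma_w\ \mbox{is a polynomial}
\end{equation}
for $|w|=s$. The identity $S=1+S\,\hat\Gamma p$ extends (\ref{key}) to all
shorter words, including the empty one.

Let $\sigma$ run over the inequivalent irreducible blocks $\Gamma^\sigma$ of
$\hat\Gamma$, and let $\nu_\sigma$ be the difference of the multiplicities in
$\Gamma$ and $\Gamma'$. The expression (\ref{key}) equals
$\sum_\sigma\nu_\sigma\tr(1-\Gamma^\sigma p)^{-1}\Gamma^\sigma_w$. By the
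density theorem, the matrices $\bigoplus_\sigma\Gamma^\sigma_w$ span the direct
sum of the full matrix algebras, whose dimension is at most $r^2+r'^2$. The span
of the words of length at most $j$ grows strictly with $j$ until it becomes
stable, so the words with $|w|\le r^2+r'^2-1$ suffice (short words are used in
the same way in \cite{KV}). A linear combination of them selects any one entry
of $\nu_\sigma(1-\Gamma^\sigma p)^{-1}$. If $\nu_\sigma\ne0$, the matrix
$1-\Gamma^\sigma p$ therefore has a polynomial inverse, and the block is
auxiliary. So the cores coincide.

For $\Gamma'=-i\beta/m$ we have claimed that $s=r+4$ suffices. We use the
standard comparison of two finite weighted automata \cite{BR}. Since
$\tr(1-\Gamma p)^{-1}=r-p_\mu\partial_\mu\ln f$, the empty word in (\ref{key})
shows that $p_\mu\partial_\mu\ln(f/f')$ has no poles. The rational function
$f/f'$ of $p^2$ equals 1 at zero and so has neither zeros nor poles. Thus
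$f=f'=1+p^2/m^2$. Fix a complex $p$ with $p^2=-m^2$. Then
$\det(1-z\Gamma p)=1-z^2$, so 1 is a simple eigenvalue of $\Gamma p$, and
likewise of $\Gamma'p$. Let $v\bar v$ and $v'\bar v'$ be the corresponding
rank-one spectral projectors. Evaluating (\ref{key}) at $zp$ and taking the
residue at $z=1$, we get
\begin{equation}\label{res}
\bar v\,\Gamma_wv=\bar v'\,\Gamma'_wv',\qquad |w|\le r+4 .
\end{equation}
By the growth argument above, the vectors $(\Gamma_wv,\Gamma'_wv')$ with
$|w|\le r+4$ span an invariant subspace $\mathcal M$ of $\C^r\oplus\C^5$. Its
intersection with $0\oplus\C^5$ is invariant, and by (\ref{res}) it is
annihilated by $\bar v'$. Since $\Gamma'$ is irreducible, this intersection is
zero. So $\mathcal M$ is isomorphic to an invariant subspace of $\C^r$. It also
projects onto $\C^5$, because $v'\ne0$. Hence $\Gamma'$ is one of the
irreducible blocks of $\Gamma$. Since $f=f'$, all the other blocks are
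auxiliary, and (A) follows.

Finally, suppose that the core of $L$ is the DKP block $K=1+i\beta_\mu X_\mu/m$.
In a suitable basis $1-\Gamma X$ has the form
\[
\begin{pmatrix}U_1&Y_1&Y_2\\0&K&Y_3\\0&0&U_2\end{pmatrix}=
\begin{pmatrix}1&0&Y_2\\0&1&Y_3\\0&0&U_2\end{pmatrix}
\begin{pmatrix}1&0&0\\0&K&0\\0&0&1\end{pmatrix}
\begin{pmatrix}U_1&Y_1&0\\0&1&0\\0&0&1\end{pmatrix},
\]
where $U_1,U_2$ are auxiliary or absent. The outer factors are auxiliary.
Expressing $K$ through $L_{\rm KGF}\oplus1$ by (\ref{higman}) and using
(\ref{lin}), we obtain (E). The equivalence of (A)--(E) is thus established.

\paragraph{Consequences.}
A first-order theory equivalent to the KGF one has at least five components. If
it has exactly five, or if it is irreducible, it is the DKP theory up to
constant linear changes of $\psi$ and $\bar\psi$.

Statement (E) gives $U'(L\oplus1)^{-1}U=L_{\rm KGF}^{-1}\oplus1$. After
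decoupled components are added to $\psi$, the local fields $\phi=(U'\psi)_1$ and
$\bar\phi=(\bar\psi U)_1$ have the KGF propagator in any external field. So
coincidence of the purely gluonic Green functions with the KGF ones forces
coincidence of all Green functions of $A,\phi,\bar\phi$. The inverses of $U,U'$
are local in each order in $A$. For this class of theories we have therefore
obtained a converse of the theorem on changes of field variables \cite{ET}.

The equivalence of (A), (B) and (C) also holds when both matter fields are
fermions: apart from a common sign, the sums over $l$ acquire factors $(-1)^l$.
A chemical potential $\mu$ replaces $p$ by $p-i\mu u$ in the rational functions.
The proofs for (A)--(C) are unchanged as long as $Q(p-i\mu u)\ne0$ for real $p$,
which means $|\mu|<m$ for (\ref{ex}). The counterterms may then depend on $\mu$.

\section{Polarization Operator and Higher Vertices in One-Loop Approximation}

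We first compute the polynomials of statement (B) for the pair (\ref{ex}), with
the same cutoff in both theories. With $G=(X_\mu X_\mu+m^2)^{-1}$,
\[
L_{\rm DKP}^{-1}=\begin{pmatrix}mG&-iGX_\nu\\
-iX_\mu G&(\delta_{\mu\nu}-X_\mu GX_\nu)/m\end{pmatrix}.
\]
The trace of $L^{-1}\delta L$ over the five components is
$GX_\mu A_\mu+X_\mu GA_\mu$, whereas the KGF theory gives
$G(X_\mu A_\mu+A_\mu X_\mu)$. The difference is $[X_\mu,GA_\mu]$, and for
$\delta L\,L^{-1}$ it is $[A_\mu G,X_\mu]$. Since $\chi_\Lambda(\hat p)$
commutes with $\hat p$,
\begin{equation}\label{dW}
\delta(W_{\rm DKP}-W_{\rm KGF})=
\tfrac12\Tr\bigl([A_\mu,[\chi_\Lambda,A_\mu]]\,G\bigr).
\end{equation}
The thermal part tends to zero by Section~2, so we may integrate over $\R^4$.
Two modes $k_1,k_2$ enter the double commutator with the weight
\begin{equation}\label{weight}
2\chi_\Lambda(p+k_2)-\chi_\Lambda(p)-\chi_\Lambda(p+k_1+k_2).
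\end{equation}
It is $O(\Lambda^{-1})$ and is supported at $|p|\sim\Lambda$, where the term of
order $j$ in $A$ of $G$ is $O(\Lambda^{-2-j})$. Only $j=0,1$ survive as
$\Lambda\to\infty$.

For $j=0$ we have $k_1=-k_2$. The linear term in the expansion of (\ref{weight})
is odd in $p$, and the quadratic term is
$k_{2\rho}k_{2\sigma}\partial_\rho\partial_\sigma\chi_\Lambda$. For $j=1$ the
leading terms of (\ref{weight}) and of $G$ are
$(k_2-k_1)_\rho\partial_\rho\chi_\Lambda$ and $A_\sigma\partial_\sigma(1/p^2)$.
Both cases reduce to
\[
\int\frac{d^4p}{(2\pi)^4}\,\partial_\rho\chi_\Lambda\,\partial_\sigma\frac1{p^2}
=-\int\frac{d^4p}{(2\pi)^4}\,\frac{\partial_\rho\partial_\sigma\chi_\Lambda}{p^2}
=\frac{\delta_{\rho\sigma}}{16\pi^2}.
\]
Dividing the quadratic and cubic terms of (\ref{dW}) by 2 and 3, we obtain, to
all orders in $A$ and at any temperature,
\begin{equation}\label{contact}
\lim_{\Lambda\to\infty}(W_{\rm DKP}-W_{\rm KGF})=
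-\frac1{64\pi^2}\int_\beta d^4x\,\tr\Bigl(\partial_\rho A_\mu\partial_\rho A_\mu
+\frac{2i}3A_\rho[A_\mu,\partial_\rho A_\mu]\Bigr).
\end{equation}
In particular, the polarization operators are related by
\begin{equation}\label{Pi}
\Pi^{ab,\rm DKP}_{\mu\nu}(k)-\Pi^{ab,\rm KGF}_{\mu\nu}(k)=
-\frac{g^2\tr(t^at^b)}{32\pi^2}\,k^2\delta_{\mu\nu}.
\end{equation}
This is the surface term of the shift $p+k\to p$ used in \cite{FPV,PF}. The
functional (\ref{contact}) is not gauge invariant, because the cutoff is not. It
does not depend on $m$, so it cancels in a Pauli-Villars combination whose
coefficients sum to zero. In that regularization all DKP and KGF vertices are
equal without any adjustment of counterterms.

A different kind of example is
$L=(1-\lambda[X_\mu,X_\nu][X_\mu,X_\nu])L_{\rm KGF}$. By (E) it is equivalent to
$L_{\rm KGF}$, although for $\lambda\ne0$ the two determinants differ on
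constant matrices $X_\mu$. Equality of such determinants is therefore not
necessary for equivalence.

Next we add to the DKP operator the Pauli term
$\frac12m\eta[\beta_\mu,\beta_\nu]C_{\mu\nu}$, where $C_{\mu\nu}=[X_\mu,X_\nu]$.
The free equation is unchanged, and the vector block becomes $m(1+\eta C)$. For
constant $A$ the determinant is, up to a factor independent of $p$, that of
\[
m^2+X_\mu X_\mu-\eta\bigl(p_\mu[C_{\mu\nu},A_\nu]+A_\mu C_{\mu\nu}A_\nu\bigr)
+\eta^2p_\mu C_{\mu\nu}C_{\nu\rho}p_\rho+O(A^5).
\]
Put $\Theta_{\mu\rho}=\tr C_{\mu\nu}C_{\nu\rho}$. The change of the logarithm of
this determinant starts at the fourth order in $A$, where it equals
\[
\frac{2\eta\,p_\mu\Theta_{\mu\rho}p_\rho}{(p^2+m^2)^2}
+\frac{\eta^2p_\mu\Theta_{\mu\rho}p_\rho-\frac12\eta\,\Theta_{\mu\mu}}{p^2+m^2}.
\]
Let the medium be at rest and $A_4=0$. We integrate the first term by parts in
${\bf p}$ and sum over $p_4$. The thermal part of $W$ per unit four-volume
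changes by
\begin{equation}\label{pauli}
\Theta_{ii}\int\frac{d{\bf p}}{(2\pi)^3E}\,
\frac{\eta/2+\eta^2{\bf p}^2/3}{e^{\beta E}-1},\qquad E=\sqrt{{\bf p}^2+m^2}.
\end{equation}
Here $\Theta_{ii}>0$ for noncommuting Hermitian $A_i$, and the term linear in
$\eta$ dominates at low temperature. So (B) fails for every $\eta\ne0$. By the
criterion, (C) then fails at each temperature, including zero.

Finally, we show that the group and the number of gluons in (D) must grow with
the size of the operator. Fix an integer $\ell\ge1$, let
$Y_j=[X_1,[X_1,\dots[X_1,X_2]\dots]]$ with $j$ commutators, and put
\[
Y=\sum_{\sigma\in S_\ell}{\rm sgn}\,\sigma\;Y_{\sigma(1)}\cdots Y_{\sigma(\ell)},
\qquad L_\ell=L_{\rm KGF}+\lambda P,\qquad\lambda>0,
\]
where $P$ is the average of $Y^\dagger Y$ over the $O(4)$ rotations of $X_\mu$.
The operator $L_\ell$ is covariant and formally positive, and its free equation
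is the KGF one. In any gauge field the $Y_j$ and their rotated versions are
functions with values in the complexified Lie algebra, and they vanish at $A=0$.
Since $Y$ is alternating in them, $P=0$ for every group of dimension less than
$\ell$. For any group $P=O(A^{2\ell})$, so the vertices with fewer than $2\ell$
gluons are those of the KGF theory.

Nevertheless $L_\ell$ is not equivalent to $L_{\rm KGF}$. In the lexicographic
order with $X_1>X_2$, the terms of $Y$ have the distinct leading monomials
$X_1^{\sigma(1)}X_2\cdots X_1^{\sigma(\ell)}X_2$. So $Y$ is a nonzero
polynomial. It is nonzero on the nilpotent matrices of left multiplication by
$X_\mu$ in the free algebra truncated above the degree of $Y$. These matrices
are traceless, and hence by complexification $Y(A)\ne0$ for some traceless
Hermitian $A_\mu$. For this constant $SU(N)$ field $P(p+A)=P(A)$ and
$\tr P(A)>0$. The lowest-order change of $\ln\det L(p+A)$ is
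$\lambda\tr P(A)/(p^2+m^2)$, whose thermal part is
\[
\lambda\tr P(A)\int\frac{d{\bf p}}{(2\pi)^3E}\,\frac1{e^{\beta E}-1}>0 .
\]
Thus no single gauge group and no fixed number of gluons can certify equivalence
for all theories. In particular, equality of the polarization operators cannot.

\section{Conclusions}

The many-gluon Green functions of a massive matter field determine the core of
its wave operator and are determined by it (Section~2). The equivalence found in
\cite{FP1}--\cite{PF} is therefore the only one of its kind: apart from
auxiliary blocks, any theory with the KGF Green functions is the DKP theory. The
examples of Section~3 exhibit the contact terms allowed by the criterion and
couplings which violate it.

All our statements hold order by order in the gauge field. An auxiliary operator
may have zero modes in a strong field, and we make no claim about such effects.
For a nonrenormalizable $L$ the counterterms may have arbitrarily high
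dimension. It remains open to find the smallest $N$ and $n$ allowed in (D), and
to extend the criterion to massless and to self-interacting matter.

\end{document}
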